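\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theor]{Remark}

\begin{document}

\title[Lines and the Gromov width]{Lines and the Gromov width of Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loi, Mossa and Zuddas proved that an irreducible Hermitian symmetric space of compact type, with its normalized K\"ahler form, has Gromov width $\pi$. We give a short proof which uses only that the space is a homogeneous projective manifold containing a line. The lower bound follows from Moser's theorem by stretching and flattening one chart. The upper bound follows from Stokes' theorem, since a larger ball would make the cone of lines through a point a boundary.
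\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Equip $\C^n=\R^{2n}$ with the form $\omega_0=\sum_j dx_j\wedge dy_j$ and put
\[
B^{2n}(r)=\{z\in\C^n \mid |z|<r\}.
\]
The \emph{Gromov width} $c_G(M,\omega)$ of a symplectic manifold of dimension $2n$ is the supremum of the numbers $\pi r^2$ for which there is a symplectic embedding $(B^{2n}(r),\omega_0)\to(M,\omega)$, see \cite{Gromov}.

For complex Grassmannians the width was found by Y.~Karshon and S.~Tolman \cite{KT} and by G.~Lu \cite{Lu}. A.~Loi, R.~Mossa and F.~Zuddas \cite{LMZ} found it for all irreducible Hermitian symmetric spaces of compact type (\emph{HSSCT}). Their lower bound rests on Jordan triple systems and on the symplectic duality of \cite{DL}. Their upper bound rests on Lu's pseudo symplectic capacities and on a nonzero Gromov--Witten invariant, which is read off from the quantum cohomology of each family in the classification.

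Both bounds can now be obtained without the classification. The lower bound follows from the results on circle actions in \cite{KT}. It also follows from K.~Kaveh's toric degenerations \cite{Kaveh}, or from Seshadri constants and the symplectic blow-down (\cite{MP}, \cite[Theorem 5.1.22]{Laz}). For the upper bound, T.~Hwang and D.~Y.~Suh \cite{HS} produce a nonzero invariant from the Seidel representation, and A.~Caviedes Castro \cite{Castro} from curve neighborhoods of Schubert varieties. N.~C.~Bonala and S.~Cupit-Foutou \cite{BC} produce one from the theory of minimal rational curves, following J.~Koll\'ar \cite{Kollar} and Y.~Ruan \cite{Ruan}. Extensions to other homogeneous spaces are in \cite{LMZ2}, \cite{LZ} and \cite{FLP}.

The aim of this paper is to prove the theorem of \cite{LMZ} without these theories. From symplectic topology we quote only Moser's theorem and the transversality and compactness theorems for holomorphic spheres. The last two are needed only in a class of least area, as in the proof of Gromov's nonsqueezing theorem.

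\section{Statements of the main results}

The following is \cite[Theorem 1]{LMZ}.

\begin{theor}\label{main}
Let $M$ be an irreducible HSSCT, and let $\omega_{FS}$ be its invariant K\"ahler form, scaled so that a generator of $H_2(M,\Z)$ has area $\pi$. Then
\[
c_G(M,\omega_{FS})=\pi .
\]
\end{theor}

We also write $\omega_{FS}$ for the Fubini--Study form of $\CP^N$ in which lines have area $\pi$, and for its restrictions. Call a closed complex submanifold $X\subset\CP^N$ \emph{homogeneous} if it is an orbit of a connected complex Lie subgroup of $PGL(N+1,\C)$. Theorem \ref{main} is a special case of the next result.

\begin{theor}\label{main2}
If $X\subset\CP^N$ is homogeneous and contains a projective line, then
\[
c_G(X,\omega_{FS})=\pi .
\]
\end{theor}

This statement can also be deduced from \cite{Kaveh} and \cite{BC}. Our contribution is the proof.

For the lower bound we stretch a small chart of $X$ by a projective transformation until it is close to a large piece of an affine plane, and we flatten it onto that plane with a cut-off function. Rescaling at a point also underlies \cite{Kaveh} and D.~Witt Nystr\"om's K\"ahler embeddings \cite{WN}. Because of the cut-off we never pass to the limit, and the whole argument takes place on the fixed closed manifold $X$. No degenerate fiber, gradient flow, blow-up or gluing of K\"ahler potentials is needed.

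For the upper bound we follow Gromov's method of varying the almost complex structure. The idea of integrating a power of the K\"ahler form over the curves through a point comes from the Koll\'ar--Ruan argument (\cite[Theorem 4.2.10]{Kollar}, \cite[Proposition 4.9]{Ruan}). Its use in \cite{BC} is the closest earlier work. For lines on a homogeneous manifold that argument reduces to one application of Stokes' theorem on a compact manifold. Virtual classes, pseudocycles and the theory of minimal families drop out, and the computations of \cite{LMZ}, \cite{HS} and \cite{Castro} are replaced by the fact that two points determine a line.

Section \ref{spheres} recalls the facts about holomorphic spheres. Section \ref{embeddings} exhibits a line in each irreducible HSSCT and constructs the balls. Section \ref{proofs} proves the upper bound and the two theorems.

\section{Holomorphic spheres of least area}\label{spheres}

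Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$ and let $A\in H_2(X,\Z)$. Assume that
\begin{equation}\label{least}
\omega(H_2(X,\Z))\subset\pi\Z,\qquad \omega(A)=\pi .
\end{equation}
For an $\omega$-compatible almost complex structure $J$, consider the triples $(u,z_1,z_2)$, where $u:\CP^1\to X$ is a $J$-holomorphic map in the class $A$ and $z_1,z_2$ are arbitrary points of $\CP^1$. Let $\M(J)$ be the space of these triples modulo $PSL(2,\C)$, and define
\[
e_1,e_2:\M(J)\to X,\qquad e_i[u,z_1,z_2]=u(z_i).
\]
The structure $J$ is \emph{regular} if the linearized Cauchy--Riemann operator $D_u$ is onto for every such $u$.

The two lemmas of this section are standard. Neither asserts that any sphere exists.

\begin{lem}\label{standard}
Under assumption \eqref{least} the following hold.
\begin{enumerate}
\item[(a)] The regular structures are $C^\infty$-dense among the compatible ones. Any two regular structures $J_0,J_1$ are joined by a smooth path of compatible structures $J_t$ such that
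\[
W=\bigcup_{t\in[0,1]}\{t\}\times\M(J_t)
\]
is an oriented manifold of dimension $2n+2c_1(A)-1$ with boundary $\M(J_1)-\M(J_0)$. The maps $e_1,e_2$ are smooth on $W$.
\item[(b)] If $J_\nu\to J$ in $C^\infty$, then every sequence $m_\nu\in\M(J_\nu)$ has a subsequence with representatives converging smoothly to a representative of a point of $\M(J)$. In particular $W$ is compact.
\item[(c)] Suppose that $J$ is integrable and that $TX$ is spanned by global holomorphic vector fields. Then $J$ is regular, $\M(J)$ is a complex manifold, its orientation is the complex one, and $e_1,e_2$ are holomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{least} a nonconstant holomorphic sphere has area at least $\pi$. Hence a sphere in the class $A$ is not multiply covered, and a stable map of genus zero in the class $A$ without marked points has a single component. So (a) is the transversality theorem for simple spheres \cite[Theorems 3.1.6 and 3.1.8]{MS}, on which $PSL(2,\C)$ acts freely and properly, and (b) is Gromov's compactness theorem \cite[Theorem 5.3.1]{MS}.

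In (c), $D_u$ is the Dolbeault operator of $u^*TX$. This bundle is spanned by its sections, so it is a sum of line bundles of nonnegative degree and $D_u$ is onto \cite[Lemma 3.3.1]{MS}. The maps $u$ therefore form a complex manifold with tangent spaces $H^0(u^*TX)$. When $D_u$ is complex linear, the orientation in (a) is by construction the complex one \cite[Section 3.2]{MS}.
\end{proof}

Let $\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$, so that $d\lambda=\omega_0$. For $c\ge0$ we have, wherever $c+|z|^2>0$,
\begin{equation}\label{primitive}
\frac i2\,\partial\bar\partial\log(c+|z|^2)=d\Big(\frac{\lambda}{c+|z|^2}\Big).
\end{equation}

\begin{lem}[Lelong's inequality]\label{lelong}
Let $\Sigma$ be a Riemann surface with no compact component, and let $v:\Sigma\to B^{2n}(\rho)$ be a proper holomorphic map whose image contains $0$. Then $\int_\Sigma v^*\omega_0\ge\pi\rho^2$.
\end{lem}

\begin{proof}
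Put $a(t)=\int_{|v|\le t}v^*\omega_0$. For regular values $0<s<t<\rho$ of $|v|$, Stokes' theorem and \eqref{primitive} with $c=0$ give
\[
\frac{a(t)}{t^2}-\frac{a(s)}{s^2}=\int_{s\le|v|\le t}\frac i2\,\partial\bar\partial\log|v|^2\ge0 .
\]
By properness $v$ is not constant on any component. Near a zero it therefore has the form $b\zeta^m+O(\zeta^{m+1})$ with $b\neq0$ and $m\geq 1$, which gives $\liminf_{s\to0}a(s)/s^2\ge m\pi$. Thus $a(t)\ge\pi t^2$. Now let $t\to\rho$.
\end{proof}

\section{Lines in HSSCT and some symplectic embeddings}\label{embeddings}

\noindent{\bf The Borel--Weil embedding contains a line.}
The following classical fact is all that we use about symmetric spaces.

\begin{lem}\label{line}
Let $(M,\omega_{FS})$ be as in Theorem \ref{main}. Then $M$ is isomorphic, as a K\"ahler manifold, to a homogeneous $X\subset\CP^N$ which contains a line.
\end{lem}

\begin{proof}
Write $M=U/K$, where $U$ is compact, simple and simply connected and $K$ acts irreducibly on the tangent space. As a complex manifold $M=G/P$, where $G$ is the complexification of $U$ and $P$ is the maximal parabolic subgroup attached to a simple root $\alpha$ (see \cite[Chapter VIII]{Helgason}). Let $V$ be the fundamental representation attached to $\alpha$ and let $v$ be a highest weight vector. The stabilizer of $[v]\in\mathbb P(V)$ is $P$ \cite[Section 23.3]{FH}, so $M$ is identified with $X=G\cdot[v]$.

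The vector $v$ has highest weight $1$ for the copy of $\mathfrak{sl}_2$ attached to $\alpha$. A root vector $f$ for $-\alpha$ therefore satisfies $fv\ne0$ and $f^2v=0$. Hence $X$ contains the points
\[
[\exp(tf)v]=[v+t\,fv],\qquad t\in\C,
\]
and their closure is a line.

Give $V$ a $U$-invariant Hermitian product. The Fubini--Study form restricts to a $U$-invariant K\"ahler form on $X$, and such a form is unique up to scale because $K$ acts irreducibly. The line has area $\pi$ and every integral class has area in $\pi\Z$. So the line generates $H_2(M,\Z)\cong\Z$, and the scale is that of Theorem \ref{main}.
\end{proof}

\medskip
\noindent{\bf Every ball of radius less than one can be embedded.}
Here neither homogeneity nor lines play a role.

\begin{prop}\label{lower}
Every closed complex submanifold $X\subset\CP^N$ of dimension $n\ge1$ satisfies $c_G(X,\omega_{FS})\ge\pi$.
\end{prop}

\begin{proof}
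Write the points of the standard affine chart as $(z,w)\in\C^n\times\C^{N-n}$. After a unitary transformation, an open subset of $X$ is the graph
\[
\Gamma=\{(z,h(z))\mid |z|<\varepsilon\}
\]
of a holomorphic map $h$ with $h(0)=0$. For $t\ge1$ the map $S_t(z,w)=(tz,w)$ extends to an automorphism of $\CP^N$, so $S_t^*\omega_{FS}$ is a K\"ahler form on $X$.

Fix $R>0$ and a smooth function $\chi:\C^n\to[0,1]$ which equals $1$ on $B^{2n}(R)$ and has compact support in $B^{2n}(R+1)$. For $T>(R+1)/\varepsilon$ and $s\in[0,1]$, define a smooth map $g_s:X\to\CP^N$ by $g_s=S_T$ outside $\Gamma$ and
\[
g_s(z,h(z))=\big(Tz,\ (1-s\chi(Tz))\,h(z)\big).
\]
In the coordinate $\zeta=Tz$ on $\Gamma$ this map is
\[
\zeta\longmapsto\big(\zeta,\ (1-s\chi(\zeta))\,h(\zeta/T)\big).
\]
As $T\to\infty$ it tends to $\zeta\mapsto(\zeta,0)$ in $C^1$ on $\{|\zeta|\le R+1\}$, uniformly in $s$. Fix $T$ so large that all the forms $g_s^*\omega_{FS}$ are nondegenerate on this set. On the rest of $X$ they equal $S_T^*\omega_{FS}$, so they are symplectic everywhere.

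We now have two consecutive smooth paths of symplectic forms on $X$,
\[
S_t^*\omega_{FS}\quad(1\le t\le T),\qquad g_s^*\omega_{FS}\quad(0\le s\le1).
\]
These forms are pull-backs by homotopic maps, so they are cohomologous. By Moser's theorem \cite{Moser}, the ends of a smooth path of cohomologous symplectic forms on a closed manifold are symplectomorphic. Hence $(X,\omega_{FS})\cong(X,g_1^*\omega_{FS})$.

On $\{|\zeta|<R\}$ the map $g_1$ is $\zeta\mapsto(\zeta,0)$, so by \eqref{primitive}
\[
g_1^*\omega_{FS}=d\Big(\frac{\lambda}{1+|\zeta|^2}\Big)=\psi^*\omega_0,
\qquad \psi(\zeta)=\frac{\zeta}{\sqrt{1+|\zeta|^2}} .
\]
Thus $\psi^{-1}$ embeds $B^{2n}(R/\sqrt{1+R^2})$ symplectically into $(X,g_1^*\omega_{FS})$. Since $R$ was arbitrary, the proposition follows.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{main2}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main2}]
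Write $\omega=\omega_{FS}$. Let $n$ be the complex dimension of $X$, let $J_0$ be its complex structure, and let $A$ be the class of a line in $X$. Then \eqref{least} holds. By homogeneity, Lemma \ref{standard}(c) applies to $J_0$, and every point of $X$ lies on a line in $X$ of class $A$.

By Proposition \ref{lower} it is enough to exclude a symplectic embedding $\varphi:B^{2n}(r)\to X$ with $r>1$. Suppose there is one, and fix $1<\rho<r$. The compatible complex structures on a symplectic vector space form a contractible space, so there is a compatible $J$ on $X$ for which $\varphi$ is holomorphic on $B^{2n}(\rho)$.

No $J$-holomorphic sphere $u$ in the class $A$ passes through $\varphi(0)$. Indeed, the open set $\Sigma=u^{-1}(\varphi(B^{2n}(\rho)))$ is not all of $\CP^1$, because $\omega_0$ is exact. Lemma \ref{lelong}, applied to $\varphi^{-1}\circ u$ on $\Sigma$, would then give
\[
\pi=\int_{\CP^1}u^*\omega\ge\int_\Sigma u^*\omega\ge\pi\rho^2>\pi .
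\]
By Lemma \ref{standard}(b), there is a neighborhood $O$ of $\varphi(0)$ which is disjoint from $e_1(\M(J_1))$ for all $J_1$ sufficiently close to $J$. Choose such a $J_1$ which is regular, and let $W$ be the compact cobordism from $\M(J_0)$ to $\M(J_1)$ given by Lemma \ref{standard}.

By Sard's theorem, some $q\in O$ is a regular value of $e_1$ both on $W$ and on $\partial W$. Then $e_1^{-1}(q)\subset W$ is a compact oriented manifold which misses $\M(J_1)$. Its whole boundary is therefore
\[
F=e_1^{-1}(q)\cap\M(J_0).
\]
This is a compact complex manifold of dimension $k=c_1(A)-1$, and its boundary orientation is the complex one up to an overall sign. Since $\omega$ is closed, Stokes' theorem gives
\begin{equation}\label{zero}
\int_F e_2^*\omega^k=0 .
\end{equation}

A holomorphic map $\CP^1\to\CP^N$ of area $\pi$ has degree one, so it is an isomorphism onto a line. Hence
\[
F=\{(\ell,y)\mid \ell\subset X\text{ a line of class }A,\ \ q,y\in\ell\},
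\qquad e_2(\ell,y)=y .
\]
The open subset $\{y\ne q\}$ of $F$ is nonempty. On it $e_2$ is injective, because two points determine a line. By the rank theorem, $e_2|_F$ is an immersion at some point. As $e_2|_F$ is holomorphic and $\omega$ is K\"ahler, the form $e_2^*\omega^k$ is nonnegative on $F$ and positive at that point. This contradicts \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{main2} to the manifold $X$ of Lemma \ref{line}.
\end{proof}

\begin{remark}
Let $M_1,\dots,M_r$ be irreducible HSSCT, embedded as in Lemma \ref{line}. The Segre embedding of their product is homogeneous, pulls the Fubini--Study form back to $\omega^1_{FS}\oplus\dots\oplus\omega^r_{FS}$, and sends a line in one factor to a line. So Theorem \ref{main2} also gives the equality
\[
c_G(M_1\times\dots\times M_r,\ \omega^1_{FS}\oplus\dots\oplus\omega^r_{FS})=\pi
\]
of \cite[Theorem 2]{LMZ}, with no product formula for Gromov--Witten invariants.
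\end{remark}

\begin{remark}
The further results of \cite{LMZ} concern Cartan domains, the Hofer--Zehnder capacity, and products with arbitrary weights or with an arbitrary closed factor. They are not reproved here. For such products condition \eqref{least} can fail, and with it the compactness of $W$.
\end{remark}

\end{document}
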